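# Normal Approximation and Standard Errors for Binarized Subgraph Counts of Exchangeable Hyperedge Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks collected by sampling interactions are usually reduced to a simple graph before they are analyzed. We develop statistical inference for the subgraph counts of this graph, allowing any subgraph and any hyperedge distribution that satisfies a mild moment condition. The theory depends on a single effective sample size $N$. With $m$ hyperedges, we prove a Berry–Esseen bound of order $(\log m)/\sqrt N$. We also construct a smoothed higher-order jackknife that consistently estimates the variance when $\log N\gg(\log m)^{1/3}$. Both thresholds are sharp: log-normal limits occur when $N$ is of order $(\log m)^2$, and no variance estimator is uniformly consistent when $\log N$ is of order $(\log m)^{1/3}$. For a nonparametric class of power-law models, including the Hollywood model, we obtain asymptotically exact confidence intervals for every subgraph count and for the clustering coefficient.

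## 1 Introduction

Many networks are built from a sample of interactions, such as articles, films or transactions. Exchangeable hyperedge models (Crane and Dempsey, 2018) treat these interactions as the sampling units. In applications the data are usually *binarized*: two nodes are joined if they share at least one interaction. Triangle counts, clustering coefficients and similar summaries are then computed from the resulting simple graph.

Limit theory for subgraph counts is well developed for Erdős–Rényi graphs (Ruciński, 1988) and graphon models (Bickel, Chen and Levina, 2011; Chatterjee et al., 2025). For sampled interactions, Bhattacharya, Chakraborty and Lunde (2025) developed inference for counts *with* multiplicity, which are U-statistics. They also showed that binarized counts degenerate on a finite vertex set, and they proved a central limit theorem for the number of distinct hyperedges of a given size. That proof uses negative association, and they left the other binarized counts open.

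The related literature covers special statistics or special distributions. The number of distinct hyperedges is an occupancy count, to which the results of Karlin (1967) and Dutko (1989) apply; see Janson (2018). Eriksson (2025) proved asymptotic normality of the number of vertices under a connectedness assumption. Eriksson (2026) constructed prediction intervals for species counts and left the case of set-valued observations open. Rybarczyk and Serafin (2026) treated cliques in random intersection graphs, where nodes enter a hyperedge independently with a common probability. To our knowledge, no earlier work gives a limit theorem or a consistent standard error for a general binarized subgraph count under a general hyperedge distribution.

There are two obstacles. First, one hyperedge creates many edges at once, so the edges of the binarized graph may be dependent in an essentially arbitrary way. Second, a binarized count is typically not asymptotically linear in the hyperedges, and the usual jackknife is then inconsistent.

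### 1.1 Our Contributions

We introduce an effective sample size $N$, which compares the variance of a count with the effect of deleting one hyperedge. Our results are as follows.

1. Every binarized subgraph count is within Kolmogorov distance $C(\log m)/\sqrt N$ of the normal law (Theorem 3.1). Hyperedges may have unbounded size.
2. An explicit variance estimator is ratio-consistent when $\log N\gg(\log m)^{1/3}$ (Theorem 3.2). This gives asymptotically exact confidence regions (Corollary 3.3).
3. Neither condition on $N$ can be weakened (Theorem 3.4). The threshold for variance estimation appears to be new even for the classical problem of counting species.
4. In power-law models, $N$ grows polynomially in $m$ for every subgraph, and the variance exponent is given by the fractional independence number (Theorem 3.5).

## 2 Problem Setup and Notation

We write $[m]=\{1,\dots,m\}$, $\|\cdot\|_p$ for the $L^p$ norm, and $\Phi$ for the standard normal distribution function. The notation $a_m\gg b_m$ means $a_m/b_m\to\infty$, and $a_m\asymp b_m$ means that the ratio is bounded above and below by positive constants. Constants $c,C>0$ may change from line to line.

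### 2.1 Exchangeable Hyperedge Models

A hyperedge is a finite subset of $\mathbb N$. As in Bhattacharya et al. (2025), we condition on the directing measure of the exchangeable sequence and observe
$$x=(h_1,\dots,h_m),\qquad h_i\overset{\text{iid}}\sim P .$$
The distribution $P$ may depend on $m$. A hyperedge *covers* the pairs of nodes it contains. The binarized graph $G(x)$ consists of all covered pairs.

### 2.2 Binarized Subgraph Counts

Let $H$ be a graph with $v$ vertices, $r$ edges and no isolated vertices. For a finite set $K$ of pairs, let $I_K(x)=\mathbf 1\{K\subseteq G(x)\}$. The binarized count is
$$T=T(H)=\sum_{K\cong H}I_K .$$
The inferential target is $\mathbb ET$, the expected count in a network of $m$ interactions. Our standing assumption is that, for some fixed $\kappa>0$,
$$\mathbb E|h_1|^{5v}\le m^{\kappa}.\tag{1}$$

Let $x^{-B}$ be the sample in which the hyperedges indexed by $B$ are replaced by $\emptyset$. For $S\subseteq[m]$, define the deletion difference
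$$D_Sf(x)=\sum_{B\subseteq S}(-1)^{|B|}f(x^{-B}).$$
Thus $\Delta_i=D_iT$ is the number of copies of $H$ lost when $h_i$ is deleted. Assuming $\sigma^2=\operatorname{Var}T>0$, we define the **effective sample size**
$$N=N(H)=\frac{\sigma^4}{m\,\mathbb E\Delta_1^4}.$$

The Efron–Stein (1981) inequality gives $\operatorname{Var}f\le\sum_i\mathbb E|D_if|^2$, so $\sigma^2\le m\mathbb E\Delta_1^2$. The $\Delta_i$ are nonnegative integers with $\sum_i\Delta_i\le rT$. Together with Hölder's inequality, these facts give
$$N\le m,\qquad N\le\sigma^2,\qquad \sigma/\mathbb ET\le r/\sqrt N.\tag{2}$$

## 3 Inference for Binarized Subgraph Counts

Section 3.1 treats the normal approximation and Section 3.2 treats variance estimation. Section 3.3 shows that both results are sharp, and Section 3.4 applies them to power-law models. In Sections 3.1 and 3.2, constants depend only on $v$ and $\kappa$. All proofs are in the Supplement.

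### 3.1 Asymptotic Normality

**Theorem 3.1 (Berry–Esseen Bound for Binarized Counts).** *If $m\ge2$ and (1) holds, then*
$$\sup_{t\in\mathbb R}\left|\mathbb P\left(\frac{T-\mathbb ET}{\sigma}\le t\right)-\Phi(t)\right|\le\frac{C\log m}{\sqrt N}.$$

The bound involves only first differences. General normal approximations for functions of independent variables also require control of the interactions between observations (Chatterjee, 2008; Last, Peccati and Schulte, 2016; Lachièze-Rey and Peccati, 2017). Our proof starts from such a bound, using the symmetrization argument of Shao and Zhang (2019, 2025).

The new step is to show that for binarized counts the interactions are controlled automatically. Pairs that are covered much more than $\log m$ times on average may be treated as always present. For the remaining pairs, resample a fraction of order $1/\log m$ of the hyperedges. A copy of $H$ that nearly depends on $h_i$ then has a reasonable chance of depending on $h_i$ outright. Consequently, sums of higher differences are dominated pointwise by a conditional expectation of $\Delta_i$, up to logarithmic factors.

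### 3.2 Variance Estimation Using a Smoothed Jackknife

The ordinary jackknife fails even for edge counts. Suppose that the hyperedges are disjoint pairs with probabilities proportional to $j^{-1/\gamma}$, where $0<\gamma<1$. By the asymptotics of Karlin (1967), the jackknife overestimates $\sigma^2$ by the factor $\gamma/(2^\gamma-1)>1$.

We therefore use deletions of every order. For a tuning parameter $\theta\ge1$, let $w_n=\mathbb P(\mathrm{Poisson}(\theta)\ge n)$, and define
$$\widehat J_n=\sum_{|S|=n}(D_ST)^2,\qquad \widehat\sigma^2=\sum_{n=1}^m(-1)^{n+1}w_n\widehat J_n-\frac{w_1}{m}\Big(\sum_{i=1}^mD_iT\Big)^2.\tag{3}$$
Alternating jackknife expansions of the variance are due to Houdré (1997) and Bousquet and Houdré (2019). The weights are those with which Orlitsky, Suresh and Wu (2016) smoothed the estimator of Good and Toulmin (1956).

The estimator can be computed in one pass through the observed copies of $H$. Let $O_U$ be the set of indices of the hyperedges that cover some pair in $U$. Inclusion–exclusion gives $I_K=\sum_{U\subseteq K}(-1)^{|U|}\mathbf 1\{O_U=\emptyset\}$. Hence, for $S\ne\emptyset$,
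$$D_SI_K=(-1)^{|S|}\sum_{U\subseteq K}(-1)^{|U|}\mathbf 1\{O_U=S\},\qquad \sum_{S\neq\emptyset}|D_SI_K|\le2^{|K|}I_K.\tag{4}$$
The second statement also uses the fact that deletion cannot create a copy. Each observed copy thus contributes to at most $2^r$ sets $S$.

**Theorem 3.2 (Consistency of the Smoothed Jackknife).** *Suppose that (1) holds, $m\ge C$, $N\ge1$ and $1\le\theta\le\log m$. Then*
$$\mathbb E\left|\frac{\widehat\sigma^2}{\sigma^2}-1\right|\le e^{-\theta/2}+\frac{\exp\{C\theta^{2/3}(\log m)^{1/3}\}}{\sqrt N}.$$

**Remark 1.** We prove Theorems 3.1 and 3.2 more generally for linear combinations $T=\sum_lc_lT(H_l)$ of non-isomorphic graphs on at most $v$ vertices, provided $\max_l|c_l|\le m\sigma$. In this case $N$ is defined using $\Delta_i=\sum_l|c_l|D_iT(H_l)$, and $N\le m$ still holds.

Now let $\mathbf T=(T(H_1),\dots,T(H_p))$ have covariance matrix $\Sigma$. The estimator (3) for $c^\top\mathbf T$ is a quadratic form $c^\top\widehat\Sigma c$, which defines a symmetric matrix $\widehat\Sigma$. Let $\lambda$ be the smallest eigenvalue of the correlation matrix of $\mathbf T$, and let $N_*=\lambda^2\min_lN(H_l)$. For a single count, $N_*=N$.

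**Corollary 3.3 (Confidence Regions).** *Suppose that (1) holds and $\log N_*\gg(\log m)^{1/3}$. Let $\theta\to\infty$ slowly enough that $\log N_*\gg\theta^{2/3}(\log m)^{1/3}$. Then*
$$\Sigma^{-1/2}(\mathbf T-\mathbb E\mathbf T)\xrightarrow{d}\mathcal N(0,I_p),\qquad\Sigma^{-1/2}\widehat\Sigma\,\Sigma^{-1/2}\xrightarrow{P}I_p .$$
*In particular, for $p=1$ the interval $T\pm\Phi^{-1}(1-\eta/2)\,\widehat\sigma$ covers $\mathbb ET$ with probability tending to $1-\eta$. For $p=2$ and $\hat c=(1/T_1,-1/T_2)$,*
$$\frac{\log(T_1/T_2)-\log(\mathbb ET_1/\mathbb ET_2)}{(\hat c^\top\widehat\Sigma\hat c)^{1/2}}\xrightarrow{d}\mathcal N(0,1).$$

When $T_1$ counts triangles and $T_2$ counts two-stars, $3T_1/T_2$ is the global clustering coefficient.

### 3.3 Sharpness of the Thresholds

Let $\mathcal P_m(n)$ be the class of distributions that satisfy (1) and have $N\ge n$ at sample size $m$.

**Theorem 3.4 (Thresholds for Normality and Variance Estimation).** *Fix $H$ and a sequence $1\le N_m\le m$.*

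*(a) The Kolmogorov distance in Theorem 3.1 tends to zero uniformly over $\mathcal P_m(N_m)$ if and only if $N_m\gg(\log m)^2$.*

*(b) Suppose that $H$ is connected. There is an estimator $\hat s^2$ with $\hat s^2/\sigma^2\to1$ in probability, uniformly over $\mathcal P_m(N_m)$, if and only if $\log N_m\gg(\log m)^{1/3}$.*

Between the two thresholds, the counts are uniformly asymptotically normal, but no method estimates their variance uniformly well. The lower bound in (b) uses only disjoint hyperedges of size $v$, so it applies to the number of distinct species in an ordinary sample.

The exponent $1/3$ comes from a trade-off. The generating function $\sum_n\widehat J_nz^n$ has noise of order $\exp(C\rho^2\log m)$ on a suitable contour of radius $\rho$. Recovering the variance from its values on that contour costs a factor $\exp(\theta/\rho)$. A similar balance arises in trace reconstruction (De, O'Donnell and Servedio, 2017; Nazarov and Peres, 2017).

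### 3.4 Models with Polynomial Decay

We now fix $P$. Suppose that there are $\alpha>1$ and positive constants $c,C_1,C_2,\dots$ such that, for all $i\ne j$ and all finite $S$,
$$\mathbb P(h_1\supseteq\{i,j\})\ge c\,(ij)^{-\alpha},\qquad\mathbb P(h_1\supseteq S)\le C_{|S|}\prod_{j\in S}j^{-\alpha}.\tag{5}$$

For example, draw a size $k\ge2$ with all moments finite, and then draw $k$ nodes with weights $q_j\asymp j^{-\alpha}$, with or without replacement. The first two draws give the lower bound in (5). Each draw selects $j$ with conditional probability at most $Ck^{\alpha-1}q_j$, which gives the upper bound. This covers the infinite-vertex version of the simulation design of Bhattacharya et al. (2025). For such sizes it also covers the Hollywood model of Crane and Dempsey (2018) with discount parameter $1/\alpha$, conditionally on its ranked weights.

Let $\beta(H)$ be the fractional independence number of $H$. It is the maximum of $\sum_uy_u$ over $y\ge0$ with $y_u+y_w\le1$ for every edge $\{u,w\}$. The same parameter governs extremal subgraph counts (Alon, 1981).

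**Theorem 3.5 (Inference Under Polynomial Decay).** *Suppose that (5) holds. For every $H$ and all large $m$, with constants depending on $H$ and $P$,*
$$c\,m^{(2\beta(H)-1)/\alpha}\le\sigma^2\le m^{(2\beta(H)-1)/\alpha}(\log m)^C,\qquad N\ge m^{1/\alpha}(\log m)^{-C}.$$
*For the pair formed by the triangle and two-star counts, $\lambda\ge(\log m)^{-C}$.*

*Consequently, every standardized binarized count is within Kolmogorov distance $m^{-1/(2\alpha)}(\log m)^C$ of the normal law. Corollary 3.3 applies to each count and to the clustering coefficient, for any $\theta\to\infty$ with $\theta=o(\log m)$.*

Up to logarithms, the variances of the edge, triangle and two-star counts are $m^{1/\alpha}$, $m^{2/\alpha}$ and $m^{3/\alpha}$. The confidence intervals do not require knowledge of $\alpha$.

## 4 Discussion

Binarization destroys the U-statistic structure of subgraph counts, but nonparametric inference remains possible. One number, $N$, determines in the worst case whether the normal approximation holds and whether its variance can be estimated.

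Our thresholds are sharp over classes of distributions. A particular distribution may behave well below them, and we do not classify the limits that arise when $N$ is small. The constants are not optimized, and the choice of $\theta$ in finite samples deserves numerical study. It would also be useful to extend the results to statistics that are not polynomials in the edges, such as the average local clustering coefficient.

# Supplement

Section A contains three lemmas used in both upper bounds. Sections B–E prove the results of Sections 3.1–3.4 in order.

## A Preliminary Lemmas

In Sections A–C we work with a linear combination as in Remark 1, and $r$ is the largest number of edges among the $H_l$. We rescale so that $\sigma=1$ and $|c_l|\le m$. We may assume that $m$ is large and $N\ge1$, because Theorem 3.1 is otherwise trivial. By (2), single counts are then included.

A hyperedge *hits* a set $K$ of pairs if it covers a pair in $K$. Its *type* relative to $K$ is the set of pairs in $K$ that it covers. Let $p_K=\mathbb P(h_1\text{ hits }K)$, and let $\mathbb E_j$ denote integration over $h_j$ alone.

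**Lemma A.1 (Truncation).** *There are $L=C\log m$, with $C\ge1$, and a statistic $F=a+\sum_Ka_KI_K$ with the following properties. The sum runs over a countable family, with repetitions allowed, in which $1\le|K|\le r$ and $mp_K\le L$. Each of*
$$\mathbb P(F\ne T),\qquad\|F-T\|_4,\qquad\mathbb E|\widehat\sigma^2(F)-\widehat\sigma^2(T)|$$
*is at most $m^{-2}$, the last one for $\theta\le\log m$. Moreover, $\bar F=\sum_K|a_K|I_K$ lies in $L^4$, and $\tau=\|D_1\bar F\|_4$ satisfies $m\tau^4\le16/N$.*

*Proof.* Let $L_0=C_0\log m$. Call a pair $e$ heavy if $m\mathbb P(h_1\supseteq e)>L_0$. There are at most $m\mathbb E|h_1|^2\le m^{1+\kappa}$ heavy pairs. Obtain $F$ from $T$ by removing the heavy pairs from each copy, and set $L=rL_0$.

Every copy that contributes to $F$ or $T$ has its vertices in a set of size at most $2m^{1+\kappa}+\sum_i|h_i|$. So $|F|$, $\bar F$ and $\sum_l|c_l|T(H_l)$ are all bounded by a variable $Z$ with $\|Z\|_5\le m^C$, where $C$ does not depend on $C_0$. By (4), both variance estimators are bounded in absolute value by $CZ^2$.

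By Chernoff's bound, every heavy pair is covered more than $L_0/2$ times, except on an event of probability at most $m^{1+\kappa}e^{-L_0/8}$. Outside that event, $F=T$, $D_1\bar F=\Delta_1$, and $D_SF=D_ST$ for $|S|\le L_0/2$. For $n>L_0/2$ and $C_0\ge2e^2$, we have $w_n\le\theta^n/n!\le e^{-L_0/2}$.

For large $C_0$, Hölder's inequality now gives the three bounds, and also $\tau\le\|\Delta_1\|_4+m^{-2}$. Since $\|\Delta_1\|_4\ge m^{-1/2}$, we get $\tau\le2\|\Delta_1\|_4$. ∎

Let $Q^n_{i,K}$ be the indicator that $D_iI_K(x^{-B})=1$ for some $B\subseteq[m]\setminus\{i\}$ with $|B|\le n$.

**Lemma A.2 (Comparison by Resampling).** *For fixed $n\ge0$ and $j\ne i$,*
$$\text{(a)}\quad\Big\|\sum_K|a_K|Q^n_{i,K}\Big\|_4\le C_nL^n\tau,$$
$$\text{(b)}\quad\Big\|\sum_K|a_K|\,\mathbb E_j\big[\mathbf 1\{h_j\text{ hits }K\}Q^n_{i,K}\big]\Big\|_4\le\frac{C_nL^{n+1}\tau}m.$$

*Proof.* (a) Let $t=1/(2L)$. Mark each index other than $i$ independently with probability $t$, and redraw the marked hyperedges from $P$. The resulting sample $\tilde x$ has the law of $x$.

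The value of $D_iI_K$ depends only on $h_i$ and on which pairs of $K$ the other hyperedges cover. Suppose that $Q^n_{i,K}(x)=1$, with deleted set $B$. Among the indices outside $B\cup\{i\}$, choose a set $W$ of size at most $r$ that covers the same pairs of $K$ as all of these indices together.

Consider the event that all of $B$ is marked, none of $W$ is marked, and no redrawn hyperedge hits $K$. On this event $D_iI_K(\tilde x)=1$. Its conditional probability is at least
$$t^n(1-t)^r(1-p_K)^n(1-tp_K)^m\ge c_nt^n.$$
Hence $\sum_K|a_K|Q^n_{i,K}\le C_nL^n\,\mathbb E[D_i\bar F(\tilde x)\mid x]$, and Jensen's inequality gives (a).

(b) Use the same construction, but always mark $j$. Then $\tilde x$ still has the law of $x$, and it does not depend on $h_j$. Fix $x^{-j}$ and a nonempty type $V\subseteq K$ that has probability $q_V$. Suppose that $Q^n_{i,K}=1$ when $h_j$ has type $V$, and choose $B$ and $W$ as above. We claim that
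$$\mathbb E[D_iI_K(\tilde x)\mid x^{-j}]\ge c_nt^{n+1}mq_V.$$

If $j\notin W$, the event in (a) proves the claim, because $tmq_V\le1$. If $j\in W$, require instead that:

- all of $B$ is marked and none of $W\setminus\{j\}$ is marked;
- exactly one redrawn hyperedge hits $K$;
- this hyperedge has type $V$ and its index lies outside $B\cup W\cup\{i\}$.

Again $D_iI_K(\tilde x)=1$, and the probability is at least $c_nt^n(m-n-r-1)tq_V$. This proves the claim. Sum over the at most $2^r$ types, then over $K$, and apply Jensen's inequality. ∎

Set $n_0=2^{4r+1}$ and $A_S=\sum_K|a_K||D_SI_K|$. For $i\neq j$, define
$$b_i=\sum_{S\ni i,\ |S|\le n_0+1}A_S,\qquad b_{ij}=\sum_{S\ni i,j,\ |S|\le n_0+1}A_S,\qquad R_i=\sum_{j\ne i}\big(A_{\{i,j\}}+\mathbb E_jA_{\{i,j\}}\big).$$

**Lemma A.3 (Higher Differences).** *We have $\|b_i\|_4\le L^C\tau$, $\|\mathbb E_jb_{ij}\|_4\le L^C\tau/m$ and $\|R_i\|_4\le CL\tau$.*

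*Proof.* Suppose that $i\in S$, $|S|\le n+1$ and $D_SI_K\ne0$. Then $Q^n_{i,K}=1$, and every hyperedge indexed by $S$ hits $K$. So (4) and Lemma A.2 give the first two bounds. With $n=1$ they also give $\|\sum_{j\neq i}A_{\{i,j\}}\|_4\le CL\tau$.

For the remaining part of $R_i$, note that
$$\mathbb E_j|D_{\{i,j\}}I_K|\le\mathbb E_j\big[\mathbf 1\{h_j\text{ hits }K\}Q^0_{i,K}\big]+p_KD_iI_K(x^{-j}).$$
Since $h_j$ misses $K$ with probability at least $1/2$, the last term is at most $(2L/m)\mathbb E_jD_iI_K$. Lemma A.2(b) with $n=0$ then gives $\|\mathbb E_jA_{\{i,j\}}\|_4\le CL\tau/m$. ∎

## B Proof for Section 3.1

*Proof of Theorem 3.1.* By Lemma A.1, it suffices to bound the Kolmogorov distance for $F$ by $CL\sqrt m\,\tau^2$. We standardize $F$, which changes $\tau$ by a factor $1+O(m^{-2})$.

Let $x'$ and $x''$ be independent copies of $x$, with expectations $\mathbb E'$ and $\mathbb E''$. Let $x^{(i)}$ be $x$ with $h_i$ replaced by $h_i'$, and let $\mathcal G_i$ be the $\sigma$-field generated by $h_1,\dots,h_i,x',x''$. Define
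$$\delta_i=F(x)-F(x^{(i)}),\qquad Y_i=\mathbb E[\delta_i\mid\mathcal G_i],$$
$$\Gamma_1=\tfrac12\sum_i\mathbb E'[\delta_iY_i],\qquad\Gamma_2=\sum_i\mathbb E'[\delta_i|Y_i|].$$

**Step 1: Stein's method.** The variables $\mathbb E'Y_i$ are the martingale differences of $F$. Exchanging $h_i$ and $h_i'$ reverses the signs of $\delta_i$ and $Y_i$. Therefore $\mathbb E\Gamma_2=0$, and for Lipschitz $f$,
$$\mathbb E[Ff(F)]=\tfrac12\sum_i\mathbb E\big[Y_i\{f(F)-f(F-\delta_i)\}\big].$$
In particular, $\mathbb E\Gamma_1=1$.

Let $f$ be the bounded solution of $f'(w)-wf(w)=\mathbf 1\{w\le t\}-\Phi(t)$. Then $|f'|\le1$, and $wf(w)$ is increasing and bounded by $1$ in absolute value (Chen, Goldstein and Shao, 2011, Lemma 2.3). The increasing function $g(w)=wf(w)+\mathbf 1\{w>t\}$ has $|g|\le2$, and its increments dominate those of $f'$ in absolute value. Thus
$$|f(F)-f(F-\delta_i)-\delta_if'(F)|\le\delta_i\{g(F)-g(F-\delta_i)\}.$$
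Multiply by $|Y_i|/2$, sum over $i$, and use the exchange once more. This gives $|\mathbb E[Ff(F)]-\mathbb E[f'(F)\Gamma_1]|\le\mathbb E[g(F)\Gamma_2]$. Hence
$$|\mathbb P(F\le t)-\Phi(t)|\le(\operatorname{Var}\Gamma_1)^{1/2}+2(\operatorname{Var}\Gamma_2)^{1/2}.\tag{6}$$

**Step 2: row and column sums.** Let $\partial_j$ denote the change in a quantity when $h_j$ is replaced by $h_j''$. Set
$$k_{ij}=|\partial_j\delta_i|+|\partial_jY_i|,\qquad u_i=|\delta_i|+|Y_i|,\qquad\rho_i=\sum_j\mathbb E''k_{ij},\qquad\gamma_j=\sum_i\mathbb E'k_{ij}.$$
We have $\|u_i\|_4\le4\tau$ and $\|\partial_i\delta_i\|_4\le2\tau$. For $j\ne i$, the variable $\partial_j\delta_i$ is an alternating sum of $D_{\{i,j\}}F$ over the four samples obtained by choosing $h_i$ or $h_i'$, and $h_j$ or $h_j''$. Consequently,
$$\sum_{j\ne i}\mathbb E''|\partial_j\delta_i|\le R_i(x)+R_i(x^{(i)}).$$
In the same way, $\sum_{i\ne j}\mathbb E'|\partial_j\delta_i|$ is bounded by the sum of two variables distributed as $R_j$.

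We also have $|\partial_jY_i|\le\mathbb E[\,|\partial_j\delta_i|\mid\mathcal G_i]$. For the rows, apply Jensen's inequality. For the columns, apply the dual Doob inequality $\|\sum_i\mathbb E[Z_i\mid\mathcal G_i]\|_4\le4\|\sum_iZ_i\|_4$, valid for $Z_i\ge0$ (Garsia, 1973). Lemma A.3 then yields
$$\|\rho_i\|_4\le CL\tau,\qquad\|\gamma_j\|_4\le CL\tau.$$

**Step 3: the variances in (6).** Let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$, and let $V_j=\sum_i\mathbb E'[k_{ij}u_i]$. The product rule gives $|\partial_j\Gamma|\le V_j+V_j^*$, where $V_j^*$ is $V_j$ with $h_j$ and $h_j''$ exchanged. By Cauchy–Schwarz, $V_j^2\le\gamma_j\sum_i\mathbb E'[k_{ij}u_i^2]$. By Young's inequality, $\gamma_ju_i^2\le L^{-2}\gamma_j^3+Lu_i^3$. The Efron–Stein and Hölder inequalities now give
$$\operatorname{Var}\Gamma\le2\sum_j\mathbb EV_j^2\le2L^{-2}\sum_j\mathbb E\gamma_j^4+2L\sum_i\mathbb E[\rho_iu_i^3]\le CL^2m\tau^4.$$
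Substituting in (6) completes the proof. ∎

## C Proofs for Section 3.2

By Lemma A.1 we may compute $\widehat J_n$ and $\widehat\sigma^2$ from $F$. For complex $z$ with $|z|\le1$, let
$$\Psi(z)=\sum_{n\ge1}\widehat J_nz^n,\qquad\chi(z)=(\operatorname{Re}z)_++|z|^2.$$
The next lemma captures the cancellation between deletions of different orders.

Fix $i$, and take types relative to the union of at most four of the sets $K$. For $S,S'\subseteq[m]\setminus\{i\}$, define the *pattern* of $(x,S,S')$ to be the set of triples
$$\big(\text{type of }h_j,\ \mathbf 1\{j\in S\},\ \mathbf 1\{j\in S'\}\big),$$
where $j\ne i$ ranges over the indices of nonempty type. Call a bounded function $g(x,S,S')$ *admissible* if it vanishes when $S\cup S'$ contains an index of empty type, and otherwise depends only on $h_i$ and the pattern.

**Lemma C.1 (Reduction to Bounded Order).** *For admissible $g$,*
$$\Big|\sum_{S,S'}z^{|S|}\bar z^{|S'|}\,\mathbb Eg\Big|\le e^{80L\chi(z)}\sum_{|S|,|S'|\le n_0}\mathbb E|g|.$$

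*Proof.* Condition on $h_i$. By the triangle inequality, we may take $g$ to be the indicator of one pattern, consisting of $q$ triples. Let $p\le4L/m\le1/2$ be the probability of a nonempty type. For a triple $a=(V,\epsilon,\epsilon')$, let $p_a$ be the probability of type $V$ and let $u_a=p_az^\epsilon\bar z^{\epsilon'}$. Call $a$ *selected* if $(\epsilon,\epsilon')\neq(0,0)$.

The sum on the left is the total weight of the assignments of the $m-1$ indices to the empty type or to the $q$ triples, with every triple used. By inclusion–exclusion it is a $q$-fold difference of $y\mapsto y^{m-1}$ at $1-p$. It therefore equals
$$(m-1)_q\prod_au_a\int_{[0,1]^q}(y+w)^{m-1-q}\,dt,$$
where $(m-1)_q$ is the falling factorial and
$$y=1-p+\sum_{a\text{ unselected}}t_ap_a,\qquad w=\sum_{a\text{ selected}}t_au_a.$$
On the right, keep only the assignments that use each selected triple exactly once. These have $|S|,|S'|\le n_0$, and their total weight is
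$$(m-1)_q\prod_ap_a\int_{[0,1]^q}y^{m-1-q}\,dt.$$

Now $|u_a|\le p_a$, $y\ge1/2$, $\operatorname{Re}w\le p\{2(\operatorname{Re}z)_++|z|^2\}$ and $|w|\le3p|z|$. Thus
$$|y+w|\le y\exp\{2(\operatorname{Re}w)_++2|w|^2\}\le y\,e^{20p\chi(z)}.$$
Since $mp\le4L$, the lemma follows. ∎

Write $S+i$ for $S\cup\{i\}$. We have $O_U=S$ exactly when every hyperedge indexed by $S$ hits $U$ and no other hyperedge does. So by (4), the functions $(-1)^{|S|}D_SI_K$ and $(-1)^{|S|}D_{S+i}I_K$ vanish if $S$ contains an index of empty type, and otherwise depend only on $h_i$ and the pattern. The products used below are therefore admissible, since the signs cancel in pairs. All expansions converge absolutely by (4), because $\bar F\in L^4$.

**Lemma C.2 (Fluctuations of the Generating Function).** *For $|z|\le1$,*
$$\mathbb E|\Psi(z)-\mathbb E\Psi(z)|^2\le L^Ce^{80L\chi(z)}m\tau^4.$$

*Proof.* For $S\not\ni i$ we have $(D_SF)(x^{-i})=D_SF-D_{S+i}F$ and $(D_{S+i}F)(x^{-i})=0$. Hence
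$$D_i\Psi(z)=\sum_{S\not\ni i}z^{|S|}(D_{S+i}F)\big[zD_{S+i}F+\mathbf 1\{S\ne\emptyset\}(2D_SF-D_{S+i}F)\big].$$
Expand $|D_i\Psi(z)|^2$ over quadruples of sets $K$, and apply Lemma C.1 to each quadruple. Since $A_S\le b_j$ for $j\in S$ and $|S|\le n_0$, we obtain
$$\mathbb E|D_i\Psi(z)|^2\le e^{80L\chi(z)}\,\mathbb E\Big(2b_i^2+2\sum_{j\ne i}b_{ij}b_j\Big)^2.$$
The array $(b_{ij})$ is symmetric, with $\sum_{j\ne i}b_{ij}\le n_0b_i$. By Cauchy–Schwarz and $b_ib_j^2\le b_i^3+b_j^3$,
$$\sum_i\Big(\sum_{j\ne i}b_{ij}b_j\Big)^2\le n_0\sum_{i\ne j}b_{ij}b_ib_j^2\le2n_0^2\sum_ib_i^4.$$
The Efron–Stein inequality and Lemma A.3 finish the proof. ∎

*Proof of Theorem 3.2.* Call a term *small* if its $L^1$ norm is at most $\exp(C\theta^{2/3}L^{1/3})\sqrt m\,\tau^2$. The exponential absorbs any fixed power of $L$. By Lemma A.1, it suffices to show that $|\widehat\sigma^2-\operatorname{Var}F|$ is at most $e^{-\theta/2}\operatorname{Var}F$ plus small terms.

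**Step 1: the series concentrates.** Since $w_n=\int_0^\theta e^{-s}s^{n-1}/(n-1)!\,ds$, the residue theorem gives
$$\sum_{n\ge1}(-1)^{n+1}w_n\widehat J_n=\int_0^\theta\frac{e^{-s}}{2\pi\mathrm i}\oint\Psi(z)\,e^{-s/z}\,\frac{dz}{z^2}\,ds.$$
Let $\rho=(\theta/L)^{1/3}\le1$. Take the contour formed by the left half of $|z|=\rho$, the right half of $|z|=\rho^2$, and the two segments of the imaginary axis that join them. On this contour,
$$|e^{-s/z}|\le e^{\theta/\rho},\qquad\chi(z)\le2\rho^2,\qquad|z|^{-2}\le L^{4/3}.$$
Both $\theta/\rho$ and $L\rho^2$ equal $\theta^{2/3}L^{1/3}$. By Minkowski's inequality and Lemma C.2, the series differs from its mean by a small term.

**Step 2: the main part of the mean.** Let $\nabla_S=\prod_{i\in S}(\mathrm{Id}-\mathbb E_i)$ and $J_n=\sum_{|S|=n}\mathbb E(\nabla_SF)^2$. Let $v_k$ be the variance of the order-$k$ part of the Hoeffding decomposition of $F$. Then $J_n=\sum_k\binom knv_k$ and $\operatorname{Var}F=\sum_{k\ge1}v_k$.

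For $\Pi\sim\mathrm{Poisson}(\theta)$ and $k\ge1$,
$$\sum_{n\ge1}(-1)^{n+1}w_n\binom kn=1-\mathbb E\left[(-1)^\Pi\binom{k-1}\Pi\right]=1-e^{-\theta}\mathcal L_{k-1}(\theta),$$
where $\mathcal L_k$ is the Laguerre polynomial. It satisfies $|\mathcal L_k(\theta)|\le e^{\theta/2}$ for $\theta\ge0$ (Szegő, 1975, §7.21). Therefore
$$\Big|\sum_{n\ge1}(-1)^{n+1}w_nJ_n-\operatorname{Var}F\Big|\le e^{-\theta/2}\operatorname{Var}F.$$

**Step 3: corrections of order at least two.** Let $\varepsilon_n=\mathbb E\widehat J_n-J_n$. We have $\nabla_SD_SF=\nabla_SF$, and the $\mathbb E_i$ are commuting orthogonal projections. Hence
$$0\le\varepsilon_n\le\sum_{|S|=n}\sum_{i\in S}\mathbb E(\mathbb E_iD_SF)^2,$$
and the second inequality is an equality for $n=1$.

Apply Lemma C.1 at $z=\zeta\in(0,1]$ to
$$g=\mathbf 1\{S\ne\emptyset,\ S'=\emptyset\}\,(\mathbb E_iD_{S+i}I_K)(\mathbb E_iD_{S+i}I_{K'}).$$
Summing over $K$, $K'$ and $i$, and using Lemma A.3, gives
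$$\sum_{n\ge2}\zeta^{n-1}\varepsilon_n\le e^{160L\zeta}\sum_{i\ne j}\mathbb E(\mathbb E_ib_{ij})^2\le e^{160L\zeta}L^C\tau^2.$$
Take $\zeta=(\theta/L)^{1/2}$ and use $w_n\le\theta^n/n!\le\zeta^ne^{\theta/\zeta}$. Then
$$\sum_{n\ge2}w_n\varepsilon_n\le L^Ce^{161\sqrt{\theta L}}\,\tau^2.$$
This is small, because $161\sqrt{\theta L}\le\frac12\log m+C\theta$ and $\theta\le\theta^{2/3}L^{1/3}$.

**Step 4: the centering term removes $\varepsilon_1$.** Let $U=\sum_iD_iF$. By the Efron–Stein inequality and Lemma A.3,
$$0\le\varepsilon_1-\frac{(\mathbb EU)^2}m=m\operatorname{Var}(\mathbb E_1D_1F)\le m\sum_{j\ne1}\mathbb E(\mathbb E_1b_{1j})^2\le L^C\tau^2.$$
Also $|D_jU|\le b_j$, so $\operatorname{Var}U\le L^Cm\tau^2$, while $\|U\|_2\le m\tau$. Hence $\mathbb E|U^2-(\mathbb EU)^2|/m\le L^C\sqrt m\,\tau^2$. It follows that $\varepsilon_1-U^2/m$ is small.

Combining the four steps in (3) proves the theorem. ∎

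*Proof of Corollary 3.3.* Write $\sigma_l^2=\operatorname{Var}T_l$ and $N_{\min}=\min_lN(H_l)$. Let $c^\top\Sigma c=1$, so that $\sum_lc_l^2\sigma_l^2\le1/\lambda$. By (2), $\sigma_l\ge1$ and $\lambda^2\ge1/m$, so $|c_l|\le m$. For the combination $c^\top\mathbf T$, Minkowski's inequality gives
$$m^{1/4}\|\Delta_1\|_4\le N_{\min}^{-1/4}\sum_l|c_l|\sigma_l\le N_{\min}^{-1/4}(p/\lambda)^{1/2}.$$
Its effective sample size is therefore at least $N_*/p^2$. Remark 1, the Cramér–Wold device and polarization give the two limits.

For the ratio, let $c=(1/\mathbb ET_1,-1/\mathbb ET_2)$ and $s^2=c^\top\Sigma c$. Put $\epsilon^2=\sum_l\sigma_l^2/(\mathbb ET_l)^2$. Then $s\ge\sqrt\lambda\,\epsilon$, and $\epsilon\le CN_{\min}^{-1/2}$ by (2), so $\epsilon^2=o(s)$. The Taylor remainder of the logarithm and $|\Sigma^{1/2}(\hat c-c)|$ are both $O_P(\epsilon^2)$. Slutsky's lemma completes the proof. ∎

## D Proofs for Section 3.3

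The sufficiency statements in Theorem 3.4 follow from Theorems 3.1 and 3.2. If either condition fails, the corresponding ratio is bounded along a subsequence. So it suffices, for each constant $R\ge1$, to give counterexamples with $N\ge R(\log m)^2$ in (a) and with $\log N\ge R(\log m)^{1/3}$ in (b).

*Proof of necessity in Theorem 3.4(a).* Fix an integer $k\ge1$, and set
$$\ell=\lfloor(\log m)/(25v)\rfloor,\qquad n=k\ell^2,\qquad\pi=\ell/n,\qquad J=\lceil e^{4\ell}\rceil.$$

**Construction.** Choose $U_1,\dots,U_J\subseteq[n]$ at random, including each element independently with probability $\pi$. For $Z\subseteq[n]$, let $Y(Z)=\#\{j:U_j\cap Z=\emptyset\}$. By Hoeffding's inequality, the bound
$$|Y(Z)-J(1-\pi)^{|Z|}|\le\sqrt{nJ}$$
fails with probability at most $2e^{-2n}$. We can therefore fix sets $U_j$ for which it holds for all $2^n$ sets $Z$. Since $(1-\pi)^n\ge ce^{-\ell}$,
$$Y(Z)=J(1-\pi)^{|Z|}(1+o(\pi))\quad\text{uniformly in }Z.$$

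Take disjoint pairs $e_1,\dots,e_J$. For each label $s\in[n]$, give probability $1/m$ to the hyperedge $\bigcup_{j:\,s\in U_j}e_j$. Spread the remaining mass equally over all other pairs of the $2J$ nodes. Then $\mathbb E|h_1|^{5v}\le2^{5v}+n(2J)^{5v}/m=O(1)$, so (1) holds.

**The count.** Each of the other pairs is sampled at least twice, except with probability at most $e^{-\sqrt m}$. This event is negligible for all the moments used below, since $T\le m$. Outside it, $G(x)$ is the complete graph on $2J$ nodes minus $Y(Z)$ of the pairs $e_j$, where $Z$ is the set of sampled labels.

Let $t_0$ be the number of copies of $H$ in the complete graph, and $t$ the number through a given edge. Removing the pairs $e_j$ one at a time destroys $t(1+O(1/J))$ copies at each step. Hence
$$T=t_0-t\{Y(Z)+O(1)\}=t_0-tJ(1-\pi)^{|Z|}(1+o(\pi)).$$
The same formula holds after any one deletion, so $\sum_i\Delta_i^4\le n\{2\pi tJ(1-\pi)^{|Z|}\}^4$.

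**The limit.** We use the bound $d_{TV}(\mathrm{Bin}(m,q),\mathrm{Poisson}(mq))\le q$ of Barbour and Hall (1984). It shows that the label counts are within total variation distance $n/m=o(e^{-4\ell})$ of independent Poisson variables. So $|Z|$ is equally close to $\mathrm{Bin}(n,1-e^{-1})$.

Since $n\pi^2=1/k$, the variable $(1-\pi)^{|Z|-n(1-1/e)}$ converges in law, together with its first four moments, to $e^{s\xi}$. Here $\xi$ is standard normal and $s^2=e^{-1}(1-e^{-1})/k$. The standardized count thus has a reflected log-normal limit, which is not normal. Moreover, for large $m$,
$$N\ge\frac{c\,(\operatorname{Var}e^{s\xi})^2}{n\pi^4\,\mathbb Ee^{4s\xi}}\ge c'k\ell^2,$$
where $c'$ does not depend on $k$. Taking $k$ large completes the proof. ∎

*Proof of necessity in Theorem 3.4(b).* We construct two priors by moment matching, in the spirit of Wu and Yang (2019). Set
$$\ell=\tfrac1{10}\log m,\quad k=3R+e^2,\quad a=16k^2,\quad b=\ell^{2/3},\quad d=\lceil k\ell^{1/3}\rceil,\quad V=e^{3R\ell^{1/3}}.$$

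**Weights with vanishing moments.** Let $t_0,\dots,t_d$ be the extremal points of the degree-$d$ Chebyshev polynomial on $[a,b]$. Let $\omega_0,\dots,\omega_d$ be the values at zero of the corresponding Lagrange basis polynomials. Then
$$\sum_j\omega_j=1,\qquad\sum_j\omega_jt_j^n=0\quad(1\le n\le d).$$
The signs of the $\omega_j$ alternate, so $\Omega=\sum_j|\omega_j|$ is the absolute value of that Chebyshev polynomial at zero. Thus, for large $m$,
$$\Omega\le\Big(\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}\Big)^d\le e^{9k^2},\qquad\sum_j\omega_j(1-e^{-t_j})\ge1-e^{-a}\Omega\ge\tfrac12.\tag{7}$$

**The priors.** Writing $\delta_t$ for a point mass, let
$$\nu_\pm=V\Big(e^\ell\delta_\ell+\sum_j(|\omega_j|\pm\omega_j)e^{t_j}\delta_{t_j}\Big),\qquad J=\lceil2Ve^\ell(1+2\Omega)\rceil=m^{1/10+o(1)}.$$
Each measure $\nu_\pm/J$ has mass at most $1/2$. Place the remaining mass at zero, and draw $\mu_1,\dots,\mu_J$ independently from the resulting law. Take disjoint sets $B_0,\dots,B_J$ of size $v$. Let $P(B_j)=\mu_j/m$ for $j\ge1$, and give $B_0$ the rest.

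Since $H$ is connected, $T$ is a constant multiple of the number of distinct sampled hyperedges. We normalize this constant to one. The counts of $B_1,\dots,B_J$ are sufficient. By the bound of Barbour and Hall, they are within total variation distance $J\ell/m=o(J^{-2})$ of independent $\mathrm{Poisson}(\mu_j)$ variables.

**The variances differ.** The Poisson approximation gives
$$\sigma^2=\sum_je^{-\mu_j}(1-e^{-\mu_j})+o(1),\qquad m\mathbb E\Delta_1^4=\sum_j\mu_je^{-\mu_j}+o(1).$$
The first sum has prior mean $Vs_\pm$ and prior variance at most $Vs_\pm$, where
$$s_\pm=1-e^{-\ell}+\sum_j(|\omega_j|\pm\omega_j)(1-e^{-t_j})\in[\tfrac12,\,1+2\Omega].$$
So $\sigma^2/(Vs_\pm)\to1$ in prior probability. By (7), $s_+-s_-\ge1$ and $s_+/s_-$ is bounded away from one.

The second sum is at most $2\ell$ times the first, because $\mu_j\in\{0\}\cup[1,\ell]$. Hence, with prior probability tending to one,
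$$N\ge cV/\ell\ge\exp\{R(\log m)^{1/3}\}.$$

**The samples are indistinguishable.** Let $f_\pm$ be the mixed Poisson law of a single count. For $n\ge1$,
$$f_-(n)\ge\frac VJ\frac{\ell^n}{n!},\qquad|f_+(n)-f_-(n)|\le\frac{2V\Omega}J\frac{b^n}{n!}\mathbf 1\{n>d\}.$$
Also $f_-(0)\ge1/2$. By Cauchy–Schwarz, the term $n=0$ of the chi-squared divergence is therefore at most twice the sum of the other terms. Since $b^2/\ell=\ell^{1/3}$,
$$J\chi^2(f_+\,\|\,f_-)\le12V\Omega^2\sum_{n>d}\frac{\ell^{n/3}}{n!}\le12V\Omega^2(e/k)^d\le12\,\Omega^2e^{(3R-k)\ell^{1/3}}\to0.$$
The two marginal laws of the sample are thus at total variation distance $o(1)$. A uniformly ratio-consistent estimator would distinguish them with error tending to zero, which is impossible. ∎

## E Proof for Section 3.4

*Proof of Theorem 3.5.* Let $n=m^{1/\alpha}$ and $\beta=\beta(H)$. In this proof, $\lesssim$ and $\gtrsim$ hide constants and powers of $\log m$. Expanding $|h_1|^k$ as a sum over $k$-tuples of nodes and using (5) gives
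$$\mathbb E\big[|h_1|^k\mathbf 1\{h_1\supseteq S\}\big]\le C_{k,|S|}\prod_{j\in S}j^{-\alpha}.\tag{8}$$
In particular, (1) holds and every moment of $T$ is polynomially bounded in $m$.

**Step 1: upper bounds.** We show that, for $k\in\{2,4\}$,
$$m\mathbb E\Delta_1^k\lesssim n^{1+k(\beta-1)}.\tag{9}$$
Let $n_1=\{m/(C_0\log m)\}^{1/\alpha}$, and call $\{i,j\}$ *rare* if $ij>n_1$. For large $C_0$, the hyperedges $h_2,\dots,h_m$ cover every non-rare pair, except on an event that contributes $O(1)$ to (9). Outside that event,
$$\Delta_1^k\le|h_1|^{2k}\sum_{\text{rare }e\subseteq h_1}t_e^k,$$
where $t_e$ counts the copies of $H$ in $G(x)$ that contain $e$.

The power $t_e^k$ counts $k$-tuples of copies through $e$. Their union is present only if its edges can be partitioned into classes covered by distinct hyperedges, with the class of $e$ covered by $h_1$. There are boundedly many choices for the overlap structure of the copies and for the partition, so we fix one of each.

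Let $S_0,\dots,S_q$ be the vertex sets of the classes, and let $a,b\in S_0$ be the endpoints of $e$. Place each vertex $u$ of the union at a node $j_u=n_1^{\xi_u}$. Then $\xi\ge0$ and $\xi_a+\xi_b>1$. Write $\xi(S)=\sum_{u\in S}\xi_u$. By (8) and a union bound, the placement contributes at most
$$Cm\prod_{u\in S_0}j_u^{-\alpha}\prod_{s=1}^q\min\Big\{1,\ m\prod_{u\in S_s}j_u^{-\alpha}\Big\}\lesssim n_1^{-\alpha\phi},\qquad\phi=\sum_{s=0}^q(\xi(S_s)-1)_+.$$

We claim that $\sum_u\xi_u\le1+k(\beta-1)+\phi$. First lower $\xi_a$ and $\xi_b$ until they sum to one. Then, for $s=0,\dots,q$ in turn, lower the coordinates in $S_s\setminus\{a,b\}$ just enough that $\xi(S_s)\le1$, keeping all coordinates nonnegative. The total decrease is at most $\phi$. The resulting vector is feasible for $\beta(H)$ on each copy and has mass one on $\{a,b\}$. Its total mass is therefore at most $1+k(\beta-1)$, which proves the claim.

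We also have $\phi\ge(kv)^{-1}\sum_u(\xi_u-1)_+$. With $\epsilon=(\alpha-1)/(kv)$, the two bounds on $\phi$ give
$$n_1^{-\alpha\phi}=n_1^{-\phi}\,n_1^{-(\alpha-1)\phi}\le n_1^{1+k(\beta-1)}\prod_u\frac{\min\{1,(n_1/j_u)^\epsilon\}}{j_u}.$$
Each factor in the product sums to $O(\log m)$ over $j_u$. This proves (9).

**Step 2: the lower bound on the variance.** Label the vertices of $H$ by $[v]$, and let $y$ attain $\beta(H)$. By optimality, some edge $\{a,b\}$ has $y_a+y_b=1$. For a large constant $R$, define the disjoint blocks
$$V_u=\{j\equiv u\ (\mathrm{mod}\ v):\ Rn^{y_u}\le j\le2Rn^{y_u}\},\qquad|V_u|\asymp n^{y_u}.$$

Place each vertex $u$ in $V_u$, and let $e$ be the image of $\{a,b\}$. Then $\mathbb P(h_1\supseteq e)\asymp1/m$. For every other edge $f$ of this copy, (5) gives
$$\mathbb P(h_1\supseteq f,\ h_1\not\supseteq e)\ge(c-CR^{-\alpha})\prod_{j\in f}j^{-\alpha}\ge c'/m.$$
Split $h_2,\dots,h_m$ into groups of nearly equal size, one for each $f$. With probability bounded below, none of these hyperedges covers $e$ and each group covers its own $f$. On that event the copy is counted by $\Delta_1$ whenever $h_1\supseteq e$.

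Let $g(h_1)=\mathbb E[\Delta_1\mid h_1]$ and $\varphi(h)=|h\cap V_a|\,|h\cap V_b|$. We have shown that $g\ge cn^{\beta-1}\varphi$. Since $m\mathbb E\varphi\asymp n$ and $\varphi^2\ge\varphi$, it follows that $m\mathbb Eg^2\ge cn^{2\beta-1}$.

Fix a hyperedge $B_0$ with $P(B_0)>0$. Then $g(B_0)$ is exponentially small in $m$, because deleting a repeated hyperedge changes nothing. Moreover, $\mathbb E\{g-g(B_0)\}^2\le2\operatorname{Var}(g)/P(B_0)$. The Hájek projection now gives
$$\sigma^2\ge m\operatorname{Var}(g)\ge cn^{2\beta-1}.$$
Together with (9) and the Efron–Stein inequality, this proves the bounds on $\sigma^2$ and $N$.

**Step 3: triangles and two-stars.** Let $T_1$ count triangles and $T_2$ count two-stars. Write $\sigma_l$ and $g_l$ for the corresponding quantities above. Then $\sigma_1\lesssim n$ and $\sigma_2\gtrsim n^{3/2}$.

Define $\varphi$ from the triangle with $y=(\frac12,\frac12,\frac12)$, and let $W=n^{-1/2}\sum_i\varphi(h_i)$. By (8), $\operatorname{Var}W\le C$. Also,
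$$\operatorname{Cov}(T_l,W)=n^{-1/2}m\,(\mathbb E[g_l\varphi]-\mathbb Eg_l\,\mathbb E\varphi).$$
By (9), the subtracted term is $\lesssim\sigma_l(n/m)^{1/2}$. Step 2 gives $m\mathbb E[g_1\varphi]\ge cn^{3/2}$. Hence $\operatorname{Cov}(T_1/\sigma_1,W)\gtrsim1$.

For two-stars, node $i$ has expected degree at most $\sum_j\min\{1,Cm(ij)^{-\alpha}\}\le Cn/i$. Restricting to rare pairs as in Step 1 gives
$$m\mathbb E[g_2\varphi]\le C+Cm\sum_e\sum_{\text{rare }f}\Big(1+\frac n{\min f}\Big)\mathbb E\big[|h_1|\mathbf 1\{h_1\supseteq e\cup f\}\big],$$
where $e$ ranges over the $O(n)$ pairs between $V_a$ and $V_b$.

Fix $e$ and apply (8). If $f$ meets $e$, then $\min f\gtrsim\sqrt n$, so these terms contribute $\lesssim\sqrt n$. The terms with $f$ disjoint from $e$ contribute at most $Cn\sum_{ij>n_1}(ij)^{-\alpha}\lesssim n^{2-\alpha}$. Thus $m\mathbb E[g_2\varphi]\lesssim n^{3/2}+n^{3-\alpha}$, and $|\operatorname{Cov}(T_2/\sigma_2,W)|\le n^{-c}$.

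By Cauchy–Schwarz, $\operatorname{Var}(T_1/\sigma_1\pm T_2/\sigma_2)\gtrsim1$ for both signs. This means that $\lambda\gtrsim1$. The remaining statements follow from Theorem 3.1 and Corollary 3.3. ∎
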